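# A short proof of the König–Wolff large deviation principle for random walk among random conductances

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Wolff obtained an annealed large deviation principle for the local times of a random walk among random conductances in a growing box. We give a short proof in which both bounds come from one change of measure on a finite graph. It uses no spectral theory, no formula for the density of the local times and no earlier large deviation theorem. It also removes three technical hypotheses and strengthens the weak topology to the $L^1$ norm. We correct the domain of the rate function and show that this correction is necessary.

## 1. The theorem

Give the nearest-neighbour bonds $b=\{x,y\}$ of $\mathbb Z^d$ i.i.d. conductances $a_b=a_{xy}\in(0,\infty)$ with

$$\log\Pr(a_b\le s)\sim-Ds^{-\eta}\quad(s\downarrow0),\qquad D>0,\quad \eta>d/2,\quad \eta\ge1. \tag{1}$$

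Write $\langle\cdot\rangle$ for the average over the conductances. Under $P^a$, the walk $X$ starts at $0$ and has generator $\Delta^ag(x)=\sum_{y\sim x}a_{xy}(g(y)-g(x))$. Its local times are $\ell_t(x)=\int_0^t\mathbf 1\{X_s=x\}\,ds$.

Let $G\ni0$ be a bounded connected open subset of $\mathbb R^d$ with regular boundary. It suffices that, near each boundary point, $G$ is the region below a continuous graph in suitable coordinates. Let $\alpha=\alpha_t$ satisfy

$$1\ll\alpha^{d+2}\ll t. \tag{2}$$

Let $\tau$ be the exit time from $\alpha G$, and put

$$L_t(y)=\frac{\alpha^d}{t}\,\ell_t(\lfloor\alpha y\rfloor),\qquad \nu_t(A)=\big\langle P^a(L_t\in A,\ \tau>t)\big\rangle .$$

We regard $\nu_t$ as a measure on the space $\mathcal M$ of probability densities on $\mathbb R^d$, with the $L^1$ distance. Set

$$p=\frac{2\eta}{1+\eta}\in[1,2),\qquad K=\Big(1+\frac1\eta\Big)(D\eta)^{\frac1{1+\eta}},\qquad \gamma=\gamma_t=t^{\frac\eta{1+\eta}}\alpha^{\frac{d-2\eta}{1+\eta}}.$$

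For $f\in L^2(\mathbb R^d)$, and with $p'$ conjugate to $p$, define

$$\Phi(f)=K\sum_{i=1}^d\|\partial_if\|_p^p,\qquad \|\partial_if\|_p:=\sup\Big\{\int f\,\partial_i\phi:\ \phi\in C_c^\infty(\mathbb R^d),\ \|\phi\|_{p'}\le1\Big\}.$$

For $p>1$ the supremum is the $L^p$ norm of the weak derivative. The case $p=1$ occurs only for $d=\eta=1$, and the supremum is then the total variation. For $\mu\in\mathcal M$ put

$$J(\mu)=\begin{cases}\Phi(\sqrt\mu)&\text{if }\mu=0\text{ a.e. outside }G,\\ \infty&\text{otherwise.}\end{cases}$$

**Theorem.** *Assume (1) and (2). Then $J$ has compact level sets in $\mathcal M$. For every closed $A\subset\mathcal M$ and every open $O\subset\mathcal M$,*

$$\limsup_{t\to\infty}\frac1{\gamma_t}\log\nu_t(A)\le-\inf_AJ,\qquad \liminf_{t\to\infty}\frac1{\gamma_t}\log\nu_t(O)\ge-\inf_OJ.$$

Taking $A=O=\mathcal M$ gives the asymptotics of the non-exit probability. Hence the conditioned annealed laws $\nu_t/\nu_t(\mathcal M)$ satisfy the large deviation principle (LDP) with speed $\gamma_t$ and good rate function $J-\min J$.

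### Previous work

König, Salvi and Wolff [KSW] treated a fixed finite set. The LDP in a growing box is the main result of König and Wolff [KW, Theorem 1.4]. They work in the weak topology and make three further assumptions:

1. the conductances are bounded;
2. their law has a non-decreasing density near zero;
3. $\alpha^{d+2}\ll t(\log t)^{-(1+\eta)/\eta}$.

I know of no other proof. The later paper [FHS] extends the quenched theorem of [KW], which is a different result.

The upper bound in [KW] rests on an estimate of Brydges, van der Hofstad and König [BHK], derived from an explicit formula for the joint density of the local times. Its error term causes assumptions 1 and 3.

The lower bound in [KW] first establishes an LDP in a deterministic, slowly varying environment. This uses the Gärtner–Ellis theorem, convergence of principal eigenvalues and a lower bound on principal eigenfunctions. The random environment is then pinned to the deterministic one with relative accuracy $\alpha^{-2}$, which causes assumption 2.

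### What is new

Two short lemmas about a finite Markov chain replace all these tools.

- For the upper bound, we cut the space of occupation measures into $e^{o(\gamma)}$ rectangular cells. On each cell we tilt the walk by the minimiser of the Dirichlet form. One-variable calculus then gives the required estimate (Lemma 1).
- For the lower bound, we tilt the walk in the actual environment and stop it at an inverse local time. The mean cost of the tilt is then exactly the Dirichlet form times $t$. The law of large numbers needs only the resistance of a single path (Lemma 2).

Assumptions 1–3 disappear, and the LDP holds in norm.

One correction to [KW] is needed. There the rate function is set to $\infty$ unless $\sqrt\mu\in H_0^1(G)$. That function is not lower semicontinuous, and it must be replaced by its lower semicontinuous envelope, which is $J$. Section 6 proves this and recovers the formulation of [KW].

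Several ideas are borrowed. The change of measure and its combination with Jensen's inequality go back to Donsker and Varadhan [DV]. Non-asymptotic bounds on convex sets are a classical theme; see [C] for Markov chains. The cell count is the method of types. The compound Poisson law in Lemma 2 is familiar from Ray–Knight theory. Identity (6) below is from [KSW]. The exponential moment of $a_b^{-\eta}$ and compactness by interpolation are also used in [KW]. No result of these papers is assumed.

## 2. Two lemmas on a finite graph

Fix positive conductances and a finite connected set $B\subset\mathbb Z^d$ containing $0$. In this section $\tau$ is the exit time from $B$. Let $E_B$ be the set of bonds with at least one endpoint in $B$. Functions on $B$ are extended by zero. Write $|\nabla_bg|=|g(x)-g(y)|$ for $b=\{x,y\}$, and

$$(u,v)=\sum_{x\in B}u(x)v(x),\qquad \mathcal E(g)=\sum_{b\in E_B}a_b|\nabla_bg|^2=(-\Delta^ag,g).$$

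Given $g>0$ on $B$, let $Q$ be the law of the chain on $B$ started at $0$ with jump rates $a_{xy}g(y)/g(x)$. It is reversible with respect to $g^2$. Put $W=-\Delta^ag/g$ on $B$, so that $(W,g^2)=\mathcal E(g)$.

Compare the likelihoods of a path in $B$ under $P^a$ and $Q$. The ratios of the jump rates telescope, and the total jump rate at $x$ under $P^a$ minus that under $Q$ equals $W(x)$. So for a $Q$-a.s. finite stopping time $\sigma$ and an event $F$ determined by the path up to $\sigma$,

$$P^a(F,\ \sigma<\tau)=\mathbb E_Q\Big[\frac{g(0)}{g(X_\sigma)}\,e^{-(W,\ell_\sigma)};\,F\Big]. \tag{3}$$

**Lemma 1.** *Let $\Gamma=\prod_{x\in B}[u_x,v_x]$, where $0\le u_x<v_x$ and not all $u_x$ are zero. Then*

$$P^a(\ell_t/t\in\Gamma,\ \tau>t)\le|B|\exp\Big(-t\min_{g\ge0,\ g^2\in\Gamma}\mathcal E(g)\Big).$$

*Proof.* Let $g$ be a minimiser. Since $\partial\mathcal E/\partial g(x)=-2\Delta^ag(x)$, varying one coordinate gives

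$$-\Delta^ag(x)\,\big(\sqrt{m(x)}-g(x)\big)\ge0\qquad(x\in B,\ m\in\Gamma). \tag{4}$$

If $g(x)=0$, then (4) with $m(x)=v_x$ forces $g$ to vanish at all neighbours of $x$. By connectedness $g\equiv0$, which is impossible since $0\notin\Gamma$. So $g>0$ on $B$.

Multiply (4) by $(\sqrt{m(x)}+g(x))/g(x)$ and sum over $x$. This gives $(W,m)\ge(W,g^2)=\mathcal E(g)$ for all $m\in\Gamma$. Let $q_t$ be the transition kernel of the tilted chain. By (3) with $\sigma=t$,

$$P^a(\ell_t/t\in\Gamma,\ \tau>t)\le e^{-t\mathcal E(g)}\sum_{x\in B}\frac{g(0)}{g(x)}\,q_t(0,x).$$

By reversibility, each summand equals $\sqrt{q_t(0,x)q_t(x,0)}\le1$. ∎

We use two basic facts about a finite network with conductances $c_{xy}$ [LP, Chapter 2]. Let $c_x=\sum_yc_{xy}$, and let $R$ be the effective resistance between distinct vertices $x$ and $z$. The network walk started at $x$ reaches $z$ before returning to $x$ with probability $1/(c_xR)$. Also, $R\le\sum_b1/c_b$, where the sum is over any path from $x$ to $z$.

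**Lemma 2.** *Let $g>0$ on $B$ and $\sigma=\inf\{s:\ell_s(0)=tg(0)^2\}$. Let $R(x)$ be the effective resistance between $0$ and $x$ in $B$ for the conductances $c_{xy}=a_{xy}g(x)g(y)$. Then, for $x\in B$,*

$$\mathbb E_Q\,\ell_\sigma(x)=tg(x)^2,\qquad \operatorname{Var}_Q\ell_\sigma(x)=2tg(x)^4R(x).$$

*If $F$ is determined by the path up to $\sigma$ and $q=Q(F)>0$, then*

$$P^a(F,\ \sigma<\tau)\ge q\exp\Big(-\frac{t\mathcal E(g)+1}{q}\Big). \tag{5}$$

*Proof.* Under $Q$, almost surely $\sigma<\infty$ and $X_\sigma=0$. The jump chain is the network walk, and the total jump rate at $x$ is $c_x/g(x)^2$.

The moment formulas are trivial for $x=0$, so let $x\ne0$. Per unit of local time at $0$, excursions from $0$ that reach $x$ occur at rate $1/(g(0)^2R(x))$. Per unit of local time at $x$, excursions from $x$ that reach $0$ occur at rate $1/(g(x)^2R(x))$. By the strong Markov property, $\ell_\sigma(x)$ is therefore a sum of a Poisson number, with mean $t/R(x)$, of independent exponential variables with mean $g(x)^2R(x)$. This gives both formulas.

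Put $Y=(W,\ell_\sigma)$. Then $\mathbb E_QY=t\mathcal E(g)$, and $\mathbb E_Qe^{-Y}\le1$ by (3). Since $-Y\le e^{-Y}$,

$$\mathbb E_Q[Y;F]=\mathbb E_QY+\mathbb E_Q[-Y;F^c]\le t\mathcal E(g)+1.$$

By (3), the left side of (5) equals $q\,\mathbb E_Q[e^{-Y}\mid F]$. Jensen's inequality now gives (5). ∎

## 3. Scaling and compactness

From now on, $B=B_t$ is the connected component of $0$ in $\alpha G\cap\mathbb Z^d$. The two meanings of $\tau$ then agree, and $|E_B|\le2d|B|=O(\alpha^d)$. Put

$$\beta=(t/\alpha^{d+2})^{\frac1{1+\eta}},\qquad \kappa=\frac{2\eta-d}{1+\eta}=p+\frac{dp}2-d>0.$$

By (2), $\beta\to\infty$, and

$$\gamma=t^{p/2}\alpha^{-\kappa}=\alpha^d\beta^\eta\gg\alpha^d.$$

The map $Sm(y)=\alpha^dm(\lfloor\alpha y\rfloor)$ is an isometry from $\ell^1(\mathbb Z^d)$ into $L^1(\mathbb R^d)$, and $L_t=S(\ell_t/t)$. The discrete counterpart of $\Phi$ is

$$\Phi_t(g)=K\alpha^\kappa\sum_{b\in E_B}|\nabla_bg|^p.$$

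The constants $K$ and $p$ come from the elementary identity

$$\inf_{r>0}\big(rs^2+Dr^{-\eta}\big)=Ks^p\qquad(s\ge0). \tag{6}$$

For $s>0$ the infimum is attained at $r=(D\eta/s^2)^{1/(1+\eta)}$.

We need two textbook facts about Sobolev functions.

**(F1) Compactness.** Functions supported in a fixed ball and satisfying $\Phi\le c$ form a relatively compact subset of $L^2$.

This is the Rellich–Kondrachov theorem [AF, Theorem 6.3] with Poincaré's inequality, since $\kappa>0$ means $p>2d/(d+2)$. For $d=p=1$ it is Helly's selection theorem.

**(F2) Approximation.** If $J(\mu)<\infty$, there are non-negative $f_k\in C_c^\infty(G)$ with $\|f_k\|_2=1$ such that $f_k\to\sqrt\mu$ in $L^2$ and $\Phi(f_k)\to J(\mu)$.

For $p>1$, a function in $W^{1,p}(\mathbb R^d)$ that vanishes outside $G$ belongs to $W_0^{1,p}(G)$ [AF, Theorem 5.29], and this space embeds in $L^2$. So we approximate by test functions, take positive parts, mollify and normalise. For $d=p=1$, the set $G$ is an interval. We mollify $\sqrt{\mu(\lambda\,\cdot)}$ with $\lambda\downarrow1$, which does not increase the total variation, and normalise.

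By its definition through suprema, $\Phi$ is lower semicontinuous on $L^2$. The map $f\mapsto f^2$ is continuous from $L^2$ to $L^1$. So (F1) shows that **$J$ has compact level sets**. Here is the discrete version.

**Lemma 3.** *Let $t\to\infty$ along a sequence, and let $g_t\ge0$ be functions on $B_t$ with $\Phi_t(g_t)\le c$. Along a subsequence, $S(g_t^2)\to f^2$ in $L^1$, where $f\ge0$ vanishes a.e. outside $G$ and $\Phi(f)\le c$.*

*Proof.* Let $e_1,\dots,e_d$ be the unit vectors, and put

$$f_t=\sqrt{S(g_t^2)},\qquad \delta_if_t=f_t(\cdot+e_i/\alpha)-f_t,\qquad h_t(y)=\int_{[0,1]^d}f_t(y+u/\alpha)\,du.$$

The derivative $\partial_ih_t$ is an average of translates of $\alpha\delta_if_t$. Hence

$$\Phi(h_t)\le K\sum_i\|\alpha\delta_if_t\|_p^p=\Phi_t(g_t)\le c.$$

By (F1), a subsequence of $(h_t)$ converges in $L^2$ to some $f\ge0$ with $\Phi(f)\le c$. This limit vanishes outside $\overline G$, and $\partial G$ is a null set.

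The value $h_t(y)$ is a convex combination of the values $f_t(y+u/\alpha)$ with $u\in\{0,1\}^d$. Since $p\le2$,

$$\|h_t-f_t\|_2\le2^d\sum_i\|\delta_if_t\|_2\le2^dd\,\|\nabla g_t\|_{\ell^2}\le2^dd\,\|\nabla g_t\|_{\ell^p}=O(\alpha^{-\kappa/p}).$$

Thus $f_t\to f$ in $L^2$ along the same subsequence. ∎

## 4. The upper bound

Let $A\subset\mathcal M$ be closed and put $n=|B|$. Choose integers $N=N_t$ with $\alpha^d\ll N\ll\gamma$. Among the cells

$$\Gamma_k=\prod_{x\in B}\Big[\frac{k_x}N,\frac{k_x+1}N\Big],\qquad k\in\{0,1,2,\dots\}^B,$$

keep those that contain a probability vector $m$ with $Sm\in A$.

A kept cell has $N-n\le\sum_xk_x\le N$. So there are at most $\binom{N+n}{n}\le2^{N+n}$ kept cells, and for large $t$ none contains $0$. Each has $\ell^1$ diameter $n/N\to0$.

Let $j_t$ be the minimum of $\Phi_t(g)$ over all $g\ge0$ with $g^2$ in a kept cell, with $j_t=\infty$ if no cell is kept. This number does not depend on the conductances. For any such $g$, apply (6) with $r=a_b$ and $s=\sqrt t\,|\nabla_bg|$, and sum over $b$. For $\theta\in(0,1)$ we get

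$$t\mathcal E(g)\ge\theta t\mathcal E(g)\ge\theta\gamma j_t-\theta D\sum_{b\in E_B}a_b^{-\eta}.$$

By (1), $\Pr(a_b^{-\eta}\ge u)=e^{-(D+o(1))u}$ as $u\to\infty$. Hence $M_\theta=\langle\exp(\theta Da_b^{-\eta})\rangle$ is finite. Apply Lemma 1 to each kept cell and average over the independent conductances:

$$\nu_t(A)\le2^{N+n}\,n\,M_\theta^{2dn}\,e^{-\theta\gamma j_t}=e^{-\theta\gamma j_t+o(\gamma)}. \tag{7}$$

Suppose $\liminf_tj_t<c<\infty$. Apply Lemma 3 to the minimisers $g_t$ along a sequence with $j_t\le c$. Since $S(g_t^2)$ is within $n/N$ of the closed set $A$, the limit $f^2$ belongs to $A$, and $J(f^2)\le c$. Thus $\liminf_tj_t\ge\inf_AJ$. Insert this in (7) and let $\theta\uparrow1$. ∎

## 5. The lower bound

Let $O$ be open and let $\mu\in O$ satisfy $J(\mu)<\infty$. Take $\delta>0$ so small that $O$ contains the ball of radius $4\delta$ about $\mu$. Choose a smooth $f\ge0$ on $\mathbb R^d$ with

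$$\{f>0\}=G,\qquad \|f^2-\mu\|_1<\delta,\qquad \Phi(f)<J(\mu)+\delta,\qquad \rho:=\int f^2-1\in(0,\delta).$$

To obtain $f$, take an approximant from (F2) and add a small multiple of a smooth non-negative function that is positive exactly on $G$. The excess mass $\rho$ will ensure that $\sigma>t$. Fix an open cube $U\supset\overline G$.

We apply Lemma 2 with

$$g(x)=\alpha^{-d/2}f(x/\alpha),\qquad x\in B.$$

This formula also holds at the outer neighbours of $B$, where both sides vanish.

**Step 1: the environment.** Fix $\varepsilon>0$. For $b=\{x,x+e_i\}\in E_B$, put $s_b=|\partial_if(x/\alpha)|+\varepsilon$. By uniform continuity of $\nabla f$, for large $t$ we have $|\nabla_bg|\le\alpha^{-1-d/2}s_b$ for all $b\in E_B$.

Let $r_b$ be the minimiser in (6) for $s=s_b$. The $r_b$ lie in a compact subset of $(0,\infty)$ that does not depend on $t$. Define

$$\Omega_t=\{r_b/2<\beta a_b\le r_b\ \text{ for all }b\in E_B\}.$$

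By (1), $\log\Pr(s/2<a_b\le s)\sim-Ds^{-\eta}$ as $s\downarrow0$. Using also $t=\alpha^{d+2}\beta^{1+\eta}$, we obtain

$$\log\Pr(\Omega_t)=-(1+o(1))\,\beta^\eta\sum_{b\in E_B}Dr_b^{-\eta},\qquad t\mathcal E(g)\le\beta^\eta\sum_{b\in E_B}r_bs_b^2\quad\text{on }\Omega_t. \tag{8}$$

**Step 2: the law of large numbers.** Put $\Lambda=S(\ell_\sigma/t)$. We claim that

$$\sup_{a\in\Omega_t}\mathbb E_Q\|\Lambda-f^2\|_1\to0. \tag{9}$$

Choose any $a\in\Omega_t$ for each $t$. Fix $y\in G$, put $x=\lfloor\alpha y\rfloor$, and join $0$ to $y$ by a polygonal path in $G$. For large $t$ this gives a lattice path from $0$ to $x$ with $O(\alpha)$ bonds, along which $f(\cdot/\alpha)$ is bounded away from zero. The constants here may depend on $y$.

In particular $x\in B$. Each bond of the path has resistance $1/c_b=O(\beta\alpha^d)$, so

$$R(x)=O(\beta\alpha^{d+1})=o(t).$$

By Lemma 2, $\Lambda(y)$ has mean $f(x/\alpha)^2\to f(y)^2$ and variance $2f(x/\alpha)^4R(x)/t\to0$.

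For $y\notin G$, we have $\mathbb E_Q\Lambda(y)\le f(\lfloor\alpha y\rfloor/\alpha)^2\to0=f(y)^2$. Thus $\mathbb E_Q|\Lambda(y)-f(y)^2|\to0$ for every $y$. For large $t$ this expectation is at most $2\|f\|_\infty^2\mathbf 1_U(y)$. Dominated convergence proves (9).

**Step 3: conclusion.** Let $F=\{\|\Lambda-f^2\|_1<\rho\}$. By (9), $Q(F)\to1$ uniformly on $\Omega_t$.

Since $\int\Lambda=\sigma/t$ and $\int f^2=1+\rho$, on $F$ we have $1<\sigma/t<1+2\rho$. Hence $L_t\le\Lambda$ and $\|\Lambda-L_t\|_1<2\rho$. It follows that $\|L_t-\mu\|_1<3\rho+\delta<4\delta$. Therefore

$$F\cap\{\sigma<\tau\}\subset\{L_t\in O,\ \tau>t\}.$$

Restrict the average to $\Omega_t$, and use (5), (8) and (6):

$$\log\nu_t(O)\ge-(1+o(1))\,\beta^\eta\sum_{b\in E_B}\big(r_bs_b^2+Dr_b^{-\eta}\big)-O(1)=-(1+o(1))\,\gamma K\alpha^{-d}\sum_{b\in E_B}s_b^p-O(1).$$

Bounding the last sum by a Riemann sum over $U$ gives

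$$\liminf_{t\to\infty}\frac1\gamma\log\nu_t(O)\ge-K\sum_{i=1}^d\int_U\big(|\partial_if|+\varepsilon\big)^p.$$

As $\varepsilon\downarrow0$, the right side tends to $-\Phi(f)>-J(\mu)-\delta$. Let $\delta\downarrow0$ and optimise over $\mu\in O$. This completes the proof of the Theorem. ∎

## 6. The formulation of König and Wolff

This section is not part of the proof above. It matches the Theorem with the statement in [KW].

**The measures.** The event $\{\operatorname{supp}\ell_t\subset\alpha G\}$ used there equals $\{\tau>t\}$ almost surely. The two inequalities that spell out [KW, Theorem 1.4] are bounds for our $\nu_t$.

**The space.** König and Wolff use the space $\mathcal F\subset\mathcal M$ of densities on $G$, with the weak topology given by bounded continuous functions on $G$. They treat $L_t$ as an element of $\mathcal F$, although its boundary cells may protrude slightly from $G$. To make this precise, put

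$$T\mu=\Big(\mu+\frac1{|G|}\int_{G^c}\mu\Big)\mathbf 1_G.$$

The map $T:\mathcal M\to\mathcal F$ is norm continuous and is the identity on $\mathcal F\supset\{J<\infty\}$. Any other map with these properties would do.

Apply the Theorem to preimages under $T$. This gives both bounds for $TL_t$ on $\mathcal F$ in the norm topology, with the same good rate function. The bounds and the compactness of the level sets pass to the coarser weak topology.

**The rate function.** Let $J^H(\mu)=J(\mu)$ if $\sqrt\mu\in H_0^1(G)$, and $J^H(\mu)=\infty$ otherwise. This is the function printed in [KW]. By (F2), $J$ is its lower semicontinuous envelope in either topology, and $\inf_OJ^H=\inf_OJ$ for every open $O\subset\mathcal F$. So the lower bound and the non-exit asymptotics hold exactly as printed.

The other two assertions require $J$ in place of $J^H$. To see this, take a non-negative $\psi\in C_c^\infty(G)$ with $\psi(0)>0$, scaled so that $\mu(y)=|y_1|\psi(y)^2$ has integral one. Near $0$, the function $|y_1|^{-p/2}$ is integrable and $|y_1|^{-1}$ is not. Hence $J(\mu)<\infty=J^H(\mu)$.

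- *Compactness fails for $J^H$.* The densities $f_k^2$ from (F2) lie in one level set of $J^H$ and converge to $\mu$. That level set is therefore not closed.
- *The upper bound fails for $J^H$.* By our lower bound, there are $t_k\to\infty$ such that the closed ball of radius $1/k$ about $\mu$ has $\nu_{t_k}$-measure at least $e^{-\gamma_{t_k}(J(\mu)+1)}$. Let $A_k$ be the set of step densities $Sm$ in this ball, with $m$ a probability vector on $B_{t_k}$. Then $A=\{\mu\}\cup\bigcup_kTA_k$ is compact, and $\limsup_t\gamma_t^{-1}\log\nu_t(T^{-1}A)>-\infty$. But $J^H\equiv\infty$ on $A$, because a non-zero function with finitely many values is not in $H_0^1(G)$.

A lower semicontinuous rate function is uniquely determined by its LDP, so $J$ is the only possible correction.
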